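# A short proof of the $L^q$ Turán inequality for convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glazyrina and Révész proved that $\|p'\|_q\ge h^4n\|p\|_q/(3000d^5)$ on the boundary of a convex domain of diameter $d$ and depth $h>0$, for every polynomial $p$ of degree $n$ with all its zeros in the domain. We give a one-page proof, using only calculus, the maximum principle, and the Hölder and Minkowski inequalities. It yields the larger constant $h^2/(144d^3)$. In a separate section we extend the method to all convex domains, which proves a conjecture of the same authors.

## 1. Known and new results

Let $K\subset\mathbb C$ be a compact convex set with nonempty interior, boundary $\Gamma$, diameter $d$ and minimal width $w$. Let $\mathcal P_n(K)$ be the set of polynomials of degree exactly $n\ge1$ with all zeros in $K$. Write
$$\|f\|_q=\Big(\int_\Gamma|f|^q\,|dz|\Big)^{1/q},\qquad \|f\|_\infty=\max_\Gamma|f|.$$
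The *depth* $h_K$ is the supremum of all $h\ge0$ with the following property: from every $z\in\Gamma$ there starts a segment of length $h$ that lies in $K$ and is perpendicular to a supporting line at $z$. Clearly $h_K\le d$.

Lower bounds for $\|p'\|/\|p\|$ on $\mathcal P_n(K)$ go back to Turán [8] and Erőd [1]. The Halász–Révész theorem [7] states that $\|p'\|_\infty\ge0.0003\,wd^{-2}n\|p\|_\infty$ for every $K$. For integral norms, the main theorem of Glazyrina and Révész [2, Theorem 3] states that if $h_K>0$ and $q\ge1$, then
$$\|p'\|_q\ge\frac{h_K^4}{3000\,d^5}\,n\,\|p\|_q\qquad\text{for all }n\ge 1,\ p\in\mathcal P_n(K).\tag{1}$$
(The range $q\ge1$ is made explicit in [4] and [5].) We prove the following.

**Theorem 1.** *For $1\le q\le\infty$, $n\ge1$ and $p\in\mathcal P_n(K)$,*
$$\|p'\|_q\ge\frac{h_K^2}{144\,d^3}\,n\,\|p\|_q .$$

Since $h_K\le d$, this contains (1) and improves its constant by a factor of more than 20.

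**What is simpler.** The only earlier proof of (1) known to me is the one in [2], whose local estimate is reused in [5]. It has four parts:

1. Markov's inequality gives a Nikolskii inequality, which is used to discard the part of $\Gamma$ where $|p|$ is small.
2. Chebyshev's theorem on minimal polynomials gives a local estimate on the rest of $\Gamma$, with an error term of order $\log n$.
3. A numerical minimization absorbs this error for large $n$.
4. Gabriel's theorem on integrals over convex curves handles small $n$.

We keep the starting point of [2], which is to combine Turán's observation (2) below with the growth of $|p|$ along the inner normal. We replace Chebyshev's theorem by an elementary integral. The main new step is to turn the growth estimate into a *linear* inequality,
$$n|p(z)|\le A|p'(z)|+B\|p'\|_1,$$
valid at every boundary point and for every degree. Taking norms finishes the proof, so parts 1, 3 and 4 disappear. Section 2 contains the whole argument.

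**Arbitrary convex domains.** Conjecture 1 of [2] asserts that the order $n$ holds for every $K$, including those with $h_K=0$. It has been proved for generalized Erőd domains [3] and for polygons [5]. The best general lower bound I know of has order $n/\log n$, for $q\ge1$ [4]. In Section 3, which is not needed for Theorem 1, we prove the conjecture.

**Theorem 2.** *For every $K$, and for $0<q\le\infty$, $n\ge1$ and $p\in\mathcal P_n(K)$,*
$$\|p'\|_q\ge 6144^{-1/q}\,\frac{w}{2304\,d^2}\,n\,\|p\|_q .$$

For large $n$ this is sharp up to a factor depending only on $q$. Indeed, Glazyrina, Goryacheva and Révész [6] showed that the infimum of $\|p'\|_q/\|p\|_q$ over $\mathcal P_n(K)$ is at most $C_q\,wn/d^2$ when $n\ge2(1+1/q)(d/w)^2\log(d/w)$.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $v\in\mathbb C$, $b\ge0$ and $0\le\delta\le1$. If $|1-tv|^2\ge1+\delta-2b$ for all $t\in[\frac12,1]$, then the mean value of $\log|1-tv|$ over $[\frac12,1]$ is at least $\delta/3-11b$.*

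*Proof.* If $b\le\frac14$, then $|1-tv|^2\ge(1+\delta)(1-2b)\ge e^{2\delta/3}e^{-4b}$, which suffices.

If $b>\frac14$, put $c=1/\max(1,\operatorname{Re}v)$. Then $|1-tv|\ge|1-t\operatorname{Re}v|\ge|t-c|$. The mean of $\log|t-c|$ over an interval is smallest when $c$ is its midpoint. So the mean in question is at least
$$4\int_0^{1/4}\log s\,ds=-1-\log4>\frac13-\frac{11}4>\frac\delta3-11b.\qquad\square$$

Now let $p\in\mathcal P_n(K)$ and $0<h<h_K$. (If $h_K=0$, there is nothing to prove.)

**Step 1: growth along the normal.** Fix $z\in\Gamma$ with $p(z)\ne0$. After a rigid motion we have $z=0$, $K\subset\{\operatorname{Im}\zeta\ge0\}$ and $[0,ih]\subset K$. The zeros $z_j=x_j+iy_j$ of $p$ satisfy $y_j\ge0$ and $0<|z_j|\le d$. Moreover,
$$\sum_{j=1}^n\frac{y_j}{|z_j|^2}=\operatorname{Im}\frac{p'(0)}{p(0)}\le\Big|\frac{p'(0)}{p(0)}\Big|.\tag{2}$$
Put $v_j=ih/z_j$ and $b_j=\operatorname{Re}v_j=hy_j/|z_j|^2$. Then $p(ith)/p(0)=\prod_j(1-tv_j)$, and for $t\in[\frac12,1]$,
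$$|1-tv_j|^2=1+t^2|v_j|^2-2tb_j\ge1+\frac{h^2}{4d^2}-2b_j .$$
Apply Lemma 3 with $\delta=h^2/(4d^2)$ and sum over $j$. Using (2) and $|p(ith)|\le\|p\|_\infty$, we get
$$\frac{nh^2}{12d^2}\le11h\,\frac{|p'(z)|}{|p(z)|}+\log\frac{\|p\|_\infty}{|p(z)|}.$$
Since $\log x\le x/2$ and $h\le d$, it follows that
$$\frac{nh^2}{12d^2}\,|p(z)|\le11d\,|p'(z)|+\tfrac12\|p\|_\infty .\tag{3}$$
This is trivial when $p(z)=0$, so it holds on all of $\Gamma$.

**Step 2: the maximum of $p$.** Let $z,\zeta\in\Gamma$. The integral of $|p'|$ over each of the two arcs joining them is at least $|p(z)-p(\zeta)|$. Hence $|p(z)-p(\zeta)|\le\frac12\|p'\|_1$. By the maximum principle this remains true for all $\zeta\in K$. Taking $\zeta$ to be a zero of $p$ gives
$$\|p\|_\infty\le\tfrac12\|p'\|_1.\tag{4}$$

**Step 3: taking norms.** The length $L$ of $\Gamma$ is at most $4d$, because each coordinate has total variation at most $2d$ along the convex curve $\Gamma$. By (4) and Hölder's inequality, the constant function $\frac12\|p\|_\infty$ has $L^q(\Gamma)$ norm at most
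$$\tfrac14L^{1/q}\|p'\|_1\le\tfrac14L\|p'\|_q\le d\,\|p'\|_q .$$
Minkowski's inequality applied to (3) now gives
$$\frac{nh^2}{12d^2}\,\|p\|_q\le12d\,\|p'\|_q .$$
Letting $h\to h_K$ proves Theorem 1, and with it (1). $\blacksquare$

## 3. All convex domains: proof of Theorem 2

Near an acute corner the normal chords are short. We therefore tilt the normal slightly, an idea from the proof of the Halász–Révész theorem [7] that is also used in [5]. The new point is to bound $n|p(z)|$ by values of $|p'|$ *inside* $K$, on a nontangential segment. A maximal inequality then brings us back to $\Gamma$.

### 3.1. A pointwise inequality

**Proposition 4.** *Let $p\in\mathcal P_n(K)$, and let $z\in\Gamma$ have a unique supporting line. There is a nondegenerate segment $S\subset K$ starting at $z$ such that $|\omega-z|\le2\operatorname{dist}(\omega,\Gamma)$ for all $\omega\in S$, and*
$$\frac{nw}{2304\,d^2}\,|p(z)|\le\max_S|p'|.$$

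*Proof.* We may assume that $z=0$ and $K\subset\{\operatorname{Im}\zeta\ge0\}$. Let $\ell$ be the largest number such that both points $\ell(i\pm1)$ lie in $K$. Then $\ell>0$, since otherwise one of the lines $y=\pm x$ would be a second supporting line at $0$. By maximality, one of the two points lies on $\Gamma$. We may assume it is $\ell(i-1)$: if not, reflect $K$ in the imaginary axis and replace $p(\zeta)$ by $\overline{p(-\bar\zeta)}$.

We claim that
$$-x\le y+2\ell d/w\qquad\text{for all }a=x+iy\in K.\tag{5}$$
If $\ell\ge w$, this follows from $|x|\le d$. Suppose $\ell<w$, and choose $c\in K$ with $\operatorname{Im}c\ge w$. The line $\operatorname{Im}\zeta=\ell$ meets the interior of $K$, so the boundary point $\ell(i-1)$ is the left endpoint of the chord that it cuts from $K$.

- If $y\ge\ell$, this chord contains $(\ell/y)a$. Hence $x\ge-y$.
- If $y<\ell$, it contains $a+s(c-a)$, where $s=(\ell-y)/(\operatorname{Im}c-y)\le\ell/w$. Hence $x+\ell d/w\ge-\ell$.

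Since $w\le d$, both cases give (5).

Now put
$$\kappa=\frac{w}{32d},\qquad\sigma=\frac\ell2(i-\kappa),\qquad S=[0,\sigma].$$
The triangle with vertices $0$ and $\ell(i\pm1)$ lies in $K$. A point $\omega=s(i-\kappa)$ with $0\le s\le\ell/2$ lies in this triangle, at distance at least $(1-\kappa)s/\sqrt2\ge|\omega|/2$ from its sides. So $S$ has the required geometric property.

For the inequality we may assume $p(0)\ne0$. For $a=x+iy\in K$, (5) gives
$$|a|-x\le y+|x|-x\le3y+4\ell d/w,$$
and so $\kappa x+\ell/8\ge\kappa|a|-3\kappa y$. Therefore, for $t\in[\frac12,1]$,
$$
\begin{aligned}
|a-t\sigma|^2&=|a|^2+t\ell(\kappa x-y)+t^2|\sigma|^2\\
&\ge|a|^2+t\ell\,(\kappa x-y+\ell/8)\\
&\ge|a|^2+\tfrac12\kappa\ell|a|-2\ell y .
\end{aligned}
$$
Let $a$ be a zero $z_j=x_j+iy_j$, divide by $|z_j|^2$, and use $|z_j|\le d$. We see that Lemma 3 applies with
$$v=\frac\sigma{z_j},\qquad b=\frac{\ell y_j}{|z_j|^2},\qquad\delta=\frac{\kappa\ell}{2d}=\frac{w\ell}{64d^2}.$$
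Put $m=\max_S|p'|$. Since $|\sigma|\le\ell$, we have $\max_S|p|\le|p(0)|+\ell m$. Summing over $j$ and using (2), we obtain
$$\frac{nw\ell}{192d^2}\le11\ell\,\frac{|p'(0)|}{|p(0)|}+\log\Big(1+\frac{\ell m}{|p(0)|}\Big)\le\frac{12\,\ell m}{|p(0)|}.$$
The length $\ell$ cancels, and the proposition follows. $\square$

### 3.2. The maximal inequality

What follows is the classical Hardy–Littlewood argument, with F. Riesz's device of dividing out the zeros. We include it to show that the constants do not depend on $K$. Let $D(z,R)$ be the open disc with centre $z$ and radius $R$. For a bounded measurable $g\ge0$ on $\Gamma$, put
$$Mg(z)=\sup_{R>0}\frac1R\int_{\Gamma\cap D(z,R)}g\,|d\zeta|\qquad(z\in\Gamma).$$

**Lemma 5.**

(a) *$\int_\Gamma(Mg)^2\le1536\int_\Gamma g^2$.*

(b) *Let $f$ be a nonzero polynomial, $r>0$ and $z\in\Gamma$. If $\omega\in\operatorname{int}K$ and $|\omega-z|\le2\operatorname{dist}(\omega,\Gamma)$, then $|f(\omega)|^r\le2M(|f|^r)(z)$.*

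*Proof.* (a) The set $\Gamma\cap D(z,R)$ is part of the boundary of a convex set of diameter at most $2R$, so its length is at most $8R$. In particular, $Mg\le8\sup g$.

Any compact subset of the open set $\{Mg>\lambda\}$ is covered by finitely many discs $D(z,R)$ on which the integral of $g$ exceeds $\lambda R$. Choosing greedily by decreasing radius, we find a disjoint subfamily whose threefold enlargements still cover it. Hence $\{Mg>\lambda\}$ has length at most $24\lambda^{-1}\int g$.

Apply this, at level $\lambda/2$, to $g_\lambda=g\mathbf 1_{\{g>\lambda/16\}}$. Since $Mg\le Mg_\lambda+\lambda/2$, we get
$$\int_\Gamma(Mg)^2\le\int_0^\infty2\lambda\cdot\frac{48}\lambda\Big(\int_\Gamma g_\lambda\Big)d\lambda=1536\int_\Gamma g^2 .$$

(b) Let $\varphi$ map $\operatorname{int}K$ conformally onto the unit disc, so that $|\varphi|\to1$ at $\Gamma$. Put
$$B=\prod_a\frac{\varphi-\varphi(a)}{1-\overline{\varphi(a)}\,\varphi},$$
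where $a$ runs over the zeros of $f$ in $\operatorname{int}K$, with multiplicity. Then $f/B$ has no zeros in $\operatorname{int}K$, so it has an analytic power $F=(f/B)^r$ there. We have $|F|\ge|f|^r$, and $|F|$ extends continuously to $K$ with boundary values $|f|^r$.

Let $\rho=\operatorname{dist}(\omega,\Gamma)$, and let $\omega^*$ be the reflection of $\omega$ in the supporting line at a nearest point of $\Gamma$. Then $\omega^*\notin K$, $|\omega-\omega^*|=2\rho$, and $|\zeta-\omega^*|\ge|\zeta-\omega|$ for $\zeta\in K$. For $0<s<1$, Cauchy's formula gives
$$F(\omega)=\frac1{2\pi i}\int_\Gamma F\big(\omega+s(\zeta-\omega)\big)\Big(\frac1{\zeta-\omega}-\frac1{\zeta-\omega^*}\Big)d\zeta .$$
Take absolute values, let $s\to1$, and use Fubini's theorem:
$$|f(\omega)|^r\le\frac\rho\pi\int_\Gamma\frac{|f(\zeta)|^r}{|\zeta-\omega|^2}\,|d\zeta|=\frac\rho\pi\int_\rho^\infty\frac2{R^3}\Big(\int_{\Gamma\cap D(\omega,R)}|f|^r\Big)dR .$$
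For $R\ge\rho$ we have $D(\omega,R)\subset D(z,3R)$, so the inner integral is at most $3R\,M(|f|^r)(z)$. The right side is therefore at most $(6/\pi)M(|f|^r)(z)$. $\square$

### 3.3. Conclusion

All but countably many points of $\Gamma$ have a unique supporting line. For $q=\infty$, Theorem 2 thus follows from Proposition 4, the maximum principle and continuity.

For $q<\infty$, combine Proposition 4 with Lemma 5(b), taking $f=p'$ and $r=q/2$. The bound of Lemma 5(b) holds on $S\setminus\{z\}$, hence on $S$ by continuity. So for almost every $z\in\Gamma$,
$$\Big(\frac{nw}{2304\,d^2}\,|p(z)|\Big)^q\le4\Big(M\big(|p'|^{q/2}\big)(z)\Big)^2 .$$
By Lemma 5(a), the integral of the right side over $\Gamma$ is at most $6144\,\|p'\|_q^q$. Taking $q$-th roots proves Theorem 2. $\blacksquare$
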